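\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}
\title{Exact onset of spin-charge induced scalarization of Kerr-Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massless scalar field with a positive coupling $\alpha$ to the Maxwell invariant has a negative effective squared mass near the poles of a Kerr-Newman black hole if $\hat a\equiv a/r_+>\sqrt2-1$. This sign criterion does not say how large $\alpha$ must be for an instability to occur, and it does not exclude superradiant instabilities. We prove that a non-extremal black hole with $\hat a\leq1/2$ has a growing scalar mode, of any azimuthal number, if and only if $\alpha$ exceeds the threshold $\alpha_{\rm c}$ of the static axisymmetric problem. In particular, for $\hat a\leq\sqrt2-1$ there is no growing mode at any positive coupling. Just above this line we obtain the threshold in closed form, $\alpha_{\rm c}Q^2/r_+^2\simeq(\sqrt2-1)^3[2+\sqrt{2(1-r_-/r_+)}]^2/(\hat a-\sqrt2+1)^2$, with an error bound that is uniform up to extremality. We also reduce the infimum $\alpha_*$ of $\alpha_{\rm c}$ over the whole Kerr-Newman family to a one-dimensional problem and prove that $8\leq\alpha_*<12.44$, which corrects the numerical value $13.398$ in the literature.
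\end{abstract}
\maketitle

\section{Introduction}

The no-hair theorems \cite{nohair} forbid static, minimally coupled, massless scalar fields outside asymptotically flat black holes. They can be evaded by coupling the scalar to the Maxwell invariant ${\cal F}=F_{\mu\nu}F^{\mu\nu}$ through a function $f(\phi)=1-\alpha\phi^2+O(\phi^4)$. Small scalar perturbations then have the effective squared mass $\mu^2_{\rm eff}=-\alpha{\cal F}/2$, and for sufficiently negative $\alpha$ a Reissner-Nordstr\"om black hole scalarizes spontaneously \cite{EMS}.

Hod \cite{Hod} observed that rotation allows the same mechanism to work for $\alpha>0$. By asking when $\mu^2_{\rm eff}$ first becomes negative outside a Kerr-Newman black hole, he found the onset line
\begin{equation}\label{line}
\hat a\equiv a/r_+=\hat a_{\rm c}\equiv\sqrt2-1\ .
\end{equation}
Lai, Myung, Yue, and Zou \cite{Lai} obtained the same value and evolved axisymmetric perturbations numerically. Guo, Wang, Wu, and Yang \cite{Guo} computed the static axisymmetric scalar clouds and reported that none exists for $\alpha<13.398$ \cite{Notesign}. Non-linear solutions \cite{Cheng} and extensions of the model \cite{ext} have also been studied numerically.

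Two questions remain. The first is whether (\ref{line}) is really a stability boundary. On a rotating black hole a non-negative $\mu^2_{\rm eff}$ does not guarantee stability: Moschidis \cite{Mos} has constructed non-negative, short-range potentials on Kerr spacetimes that produce growing non-axisymmetric modes by superradiance. The proofs of mode stability for the free wave equation \cite{Whiting,PV} rely on its special radial structure, and they do not cover the present mass term, which is non-separable and can be arbitrarily large. The second question is how the onset depends on $\alpha$, since (\ref{line}) describes only the limit $\alpha\to\infty$.

The goal of this paper is to answer both questions analytically. We define a threshold $\alpha_{\rm c}(a,Q)$ by a static variational problem and prove that, for $\hat a\leq1/2$, it is the exact instability threshold for all azimuthal numbers (Sec.~\ref{sec:all}). We then determine $\alpha_{\rm c}$ near the line (\ref{line}) (Sec.~\ref{sec:near}) and its infimum over all Kerr-Newman black holes (Sec.~\ref{sec:min}).

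The stability proof compares two monotone currents at an intermediate radius. This strategy was used by Hintz \cite{Hintz} for the separated Klein-Gordon equation on Kerr-de Sitter spacetimes, and our exterior current is of Morawetz-Ludwig type \cite{ML}. The new ingredients are currents that work for a non-separable potential of arbitrary strength at complex frequency, and an inequality that turns stability against axisymmetric modes into the positivity that these currents require.

\section{Description of the system}

We consider the theory \cite{EMS}
\begin{equation}
S_{\rm EMS}=\int d^4x\sqrt{-g}\,\big[R-2\nabla_\mu\phi\nabla^\mu\phi-f(\phi){\cal F}\big]\ ,\qquad f(\phi)=1-\alpha\phi^2+O(\phi^4)\ ,\qquad\alpha>0\ ,
\end{equation}
linearized about a Kerr-Newman black hole with $a>0$, $Q\neq0$, and $a^2+Q^2<M^2$. The scalar perturbation decouples and obeys $\nabla^\mu\nabla_\mu\phi=\mu^2_{\rm eff}\phi$. We use Boyer-Lindquist coordinates with $x=\cos\theta$, $s=\sin^2\theta$, and $\rho^2=r^2+a^2x^2$. In all derivations we set $r_+=1$, so that $\hat a=a$ and
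\begin{equation}
\Delta=(r-1)(r-r_-)\ ,\qquad r_-=a^2+Q^2<1\ ,\qquad 2M=1+r_-\ ,\qquad\tau\equiv1-r_-\ .
\end{equation}
The Maxwell invariant of the background \cite{Hod} gives
\begin{equation}\label{V}
V\equiv\rho^2\mu^2_{\rm eff}=\frac{\alpha Q^2}{r^2}\,w\Big(\frac{a^2x^2}{r^2}\Big)\ ,\qquad w(y)=\frac{1-6y+y^2}{(1+y)^3}\ .
\end{equation}
The derivatives of $w$ are
\begin{equation}\label{wder}
w'=-\frac{9-14y+y^2}{(1+y)^4}\ ,\qquad w''=\frac{2(25-22y+y^2)}{(1+y)^5}\ .
\end{equation}
Hence $w$ is convex on $[0,1]$ and lies above its tangent at its zero $y_{\rm c}=\hat a_{\rm c}^2=3-2\sqrt2$:
\begin{equation}\label{tan}
w(y)\geq\beta\,(1-y/y_{\rm c})\ ,\qquad\beta=\frac{1}{4\hat a_{\rm c}}\ .
\end{equation}

For $\phi=e^{-i\omega t+im\varphi}\psi(r,x)$ the wave equation reads
\begin{equation}\label{mode}
\partial_r(\Delta\partial_r\psi)+\frac{K^2}{\Delta}\psi=({\cal A}+T^2+V)\psi\ ,
\end{equation}
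where
\begin{equation}
K=(r^2+a^2)\omega-am\ ,\qquad T=\frac{m}{\sin\theta}-a\omega\sin\theta\ ,\qquad{\cal A}=-\partial_x(1-x^2)\partial_x\ .
\end{equation}
By a {\it growing mode} we mean a non-zero solution $\phi$, smooth for $r>1$, with $\omega=\omega_R+i\gamma$, $\gamma>0$, and
\begin{equation}\label{norm}
\int_1^\infty\!dr\int_{-1}^1\!dx\,\Big[\Delta|\psi_r|^2+s|\psi_x|^2+\Big(\frac{m^2}{s}+\frac{r^4}{\Delta}\Big)|\psi|^2\Big]<\infty\ .
\end{equation}
Modes with $\gamma>0$ that are ingoing at the horizon and outgoing at infinity decay at both ends and satisfy (\ref{norm}).

The static axisymmetric energy is
\begin{equation}\label{E}
E[\psi]=\int_1^\infty\!dr\int_{-1}^1\!dx\,\big[\Delta|\psi_r|^2+s|\psi_x|^2+V|\psi|^2\big]\ .
\end{equation}
It is affine in $\alpha$ and non-negative at $\alpha=0$. We can therefore define $\alpha_{\rm c}(a,Q)\leq\infty$ by
\begin{equation}\label{alphac}
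E[\psi]\geq0\ \text{ for all }\psi\qquad\Longleftrightarrow\qquad\alpha\leq\alpha_{\rm c}\ .
\end{equation}
Trial functions need not vanish on the horizon \cite{Notetrial}, and a static cloud exists at $\alpha=\alpha_{\rm c}$ whenever this value is finite \cite{Notecloud}. If $\hat a\leq\hat a_{\rm c}$, then $V\geq0$ and $\alpha_{\rm c}=\infty$. If $\hat a>\hat a_{\rm c}$, a trial function supported where $w<0$ shows that $\alpha_{\rm c}<\infty$.

For $m=0$, Eq.~(\ref{mode}) is the eigenvalue problem, with eigenvalue $\omega^2$, of the self-adjoint operator defined by $E$ in the $L^2$ space with weight $\Sigma^2/\Delta$, where $\Sigma^2=(r^2+a^2)^2-a^2s\Delta$. The function $V\Delta/\Sigma^2$ is bounded and tends to zero at the horizon and at infinity. It is thus a relatively form-compact perturbation of a non-negative operator, and any negative spectrum consists of eigenvalues. By the min-max principle, at every spin,
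\begin{equation}\label{axi}
\text{a growing mode with $m=0$ exists}\qquad\Longleftrightarrow\qquad\alpha>\alpha_{\rm c}\ .
\end{equation}

We shall often use the Hardy inequality
\begin{equation}\label{Hardy}
\int p\,Y'^2\geq\int\Big(-b'-\frac{b^2}{p}\Big)Y^2\ .
\end{equation}
It follows from $\int p\,(Y'-bY/p)^2\geq0$ whenever $p>0$ and $bY^2$ vanishes at the endpoints.

\section{Onset of the instability for all azimuthal numbers}\label{sec:all}

In this section we prove the following statement.

\smallskip
{\it If $\hat a\leq1/2$ and $0<\alpha\leq\alpha_{\rm c}$, there is no growing mode with $m\neq0$.}
\smallskip

We assume these two inequalities throughout the section. Complex conjugation maps $(\omega,m)$ to $(-\bar\omega,-m)$, so we may take $m\geq1$. Angular brackets and norms refer to $L^2([-1,1],dx)$, and $V(r)$ denotes multiplication by $V(r,x)$.

\subsection{Positivity of the angular operator}

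Let ${\cal B}={\cal A}+1/s-2\geq0$ be the $m=1$ angular Laplacian with its lowest eigenvalue subtracted. We first show that $E\geq0$ implies
\begin{equation}\label{B1}
{\cal B}+V(1)\geq0\ .
\end{equation}
Write the angular function as $\sqrt{1-x^2}\,Y$ and treat each hemisphere separately. It is then enough to show, for smooth real $Y$, that
\begin{equation}
J[Y]\equiv\int_0^1\big[(1-\xi^2)^2Y'^2+\alpha Q^2w(a^2\xi^2)(1-\xi^2)Y^2\big]d\xi\geq0\ .
\end{equation}

Insert $\psi=Y(\xi)/r$ with $\xi=|x|/r$ into (\ref{E}), use $\Delta\leq r^2-r$, and integrate over $1<r<1/\xi$ at fixed $\xi$. This gives
\begin{equation}
E\leq\int_0^1\Big\{2\Big[\ln\frac1\xi-1+\xi\Big](Y+\xi Y')^2+\Big[1-\xi^2-2\xi^2\ln\frac1\xi\Big]Y'^2+\alpha Q^2w(a^2\xi^2)(1-\xi^2)Y^2\Big\}d\xi\ .
\end{equation}
Since $(Y+\xi Y')^2=(\xi Y^2)'+\xi^2Y'^2$, an integration by parts yields
\begin{equation}\label{EJ}
E\leq J[Y]-\int_0^1\big[\xi^2(1-\xi)^2Y'^2-2(1-\xi)Y^2\big]d\xi\ .
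\end{equation}
By (\ref{Hardy}) with $p=\xi^2(1-\xi)^2$ and $b=4p$, the last integral is at least $\int(1-\xi)(16\xi^3-8\xi-2)Y^2$. On $[0,1]$ we have
\begin{equation}
16\xi^3-8\xi-2-8(1+\xi)\big(\xi^2-\tfrac23\big)=\tfrac85\big(\xi-\tfrac45\big)^2(5\xi+3)+\tfrac{2}{375}(49-20\xi)>0\ .
\end{equation}
Therefore
\begin{equation}\label{EJ2}
E\leq J[Y]-8\int_0^1\big(\xi^2-\tfrac23\big)(1-\xi^2)Y^2d\xi\ .
\end{equation}
Suppose that $J[Y]<0$. Then $\int w(a^2\xi^2)(1-\xi^2)Y^2<0$. By (\ref{tan}) and $y_{\rm c}/a^2\geq4y_{\rm c}>2/3$, the integral in (\ref{EJ2}) is positive, and so $E<0$. This contradiction proves (\ref{B1}).

We next carry (\ref{B1}) away from the horizon. Since $w$ decreases on $[0,1/4]$,
\begin{equation}\label{mono}
\partial_r(r^2V)\geq0\ .
\end{equation}
Thus $V(r)\geq V(1)/r^2$. Together with ${\cal B}\geq0$ and (\ref{B1}), this gives
\begin{equation}\label{B2}
{\cal B}+V(r)\geq0\qquad\text{for all }r\geq1\ .
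\end{equation}

Now let $r\geq r_0\geq1$, and put $z=r_0/r$, $y=a^2x^2/r^2$, and $y_0=y/z^2\leq1/4$. By (\ref{wder}), the function $y^{3/2}|w'(y)|$ increases as long as $27-115y+49y^2-y^3\geq0$, which holds on $[0,1/4]$. Integrating $|w'|$ from $y$ to $y_0$ therefore gives $w(y)-w(y_0)\geq2(1-z)y|w'(y)|$. It follows that
\begin{equation}
V-(r-r_0)\partial_rV=\frac{\alpha Q^2}{r^2}\big[(3-2z)w(y)-2(1-z)y|w'(y)|\big]\geq z^2(3-2z)V(r_0)\ .
\end{equation}
Since $0\leq z^2(3-2z)\leq1$, Eq.~(\ref{B2}) implies
\begin{equation}\label{B3}
{\cal B}+V-(r-r_0)\partial_rV\geq0\qquad\text{for }r\geq r_0\ .
\end{equation}

\subsection{Location of unstable frequencies}

Suppose that a growing mode exists. We locate its frequency by the argument of Howard's semicircle theorem \cite{Howard}. One has
\begin{equation}
\frac{K^2}{\Delta}-T^2=\frac{\Sigma^2}{\Delta}(\omega-m\Omega)^2-\frac{m^2\rho^4}{s\Sigma^2}\ ,\qquad0<\Omega\equiv\frac{a(r^2+a^2-\Delta)}{\Sigma^2}\leq\Omega_{\rm H}\equiv\frac{a}{1+a^2}\ .
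\end{equation}
Multiply (\ref{mode}) by $\bar\psi$ and integrate. Since $E[\psi]\geq0$, the average of $(\omega-m\Omega)^2$ with the weight $\Sigma^2|\psi|^2/\Delta$ is real and positive. The imaginary part shows that $\omega_R$ is the mean of $m\Omega$, and the real part shows that $\gamma^2$ is smaller than its variance. Hence
\begin{equation}\label{semi}
0<\omega_R<m\Omega_{\rm H}\ ,\qquad\gamma^2<\omega_R(m\Omega_{\rm H}-\omega_R)\ .
\end{equation}
There is thus a radius $r_0>1$ at which ${\rm Re}\,K=0$. With $\nu\equiv a\omega_R/m=a^2/(r_0^2+a^2)$ and $a\Omega_{\rm H}\leq1/5$, we obtain
\begin{equation}\label{nu}
0<\nu<\tfrac15\ ,\qquad\omega_R^2r_0^2=m^2\nu(1-\nu)\ ,\qquad a^2\gamma^2\leq m^2\nu\big(\tfrac15-\nu\big)\leq\frac{m^2}{100}\ .
\end{equation}

Consider the $r$-independent operator
\begin{equation}
U\equiv{\cal A}+{\rm Re}\,T^2={\cal B}+2+\frac{m^2-1}{s}-2m^2\nu+(m^2\nu^2-a^2\gamma^2)s\ .
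\end{equation}
For $m\geq2$ the function $(m^2-1)/s+m^2\nu^2s$ is smallest at $s=1$. For $m=1$ it differs from its value at $s=1$ by at most $1/25$. Therefore
\begin{equation}\label{U}
U\geq{\cal B}+\lambda\ ,\qquad\lambda\equiv\tfrac{24}{25}+m^2(1-\nu)^2-a^2\gamma^2\ .
\end{equation}
Equation (\ref{nu}) gives two lower bounds on $\lambda$:
\begin{gather}
\lambda\geq\tfrac{24}{25}+\tfrac{63}{100}m^2\geq\max\big\{\tfrac32,\tfrac{9}{16}m^2\big\}\ ,\label{lam1}\\
\lambda\geq\tfrac{24}{25}+4\omega_R^2r_0^2+m^2(1-5\nu)\big(1-\tfrac65\nu\big)\ .\label{lam2}
\end{gather}

\subsection{A family of radial currents}

Let $\Psi=r\psi$ and $h=\Delta/r^2$, and let a prime now denote $\partial_r$. Note that $h'\geq0$ and $(1-1/r)^2\leq h\leq1-1/r$. Equation (\ref{mode}) becomes
\begin{equation}\label{Psi}
h(h\Psi')'+k^2\Psi=h(\Lambda-i\gamma D)\Psi\ ,\qquad\Lambda=\frac{U+V+rh'}{r^2}\ ,\qquad D=\frac{2am(1-\nu s)}{r^2}\ ,
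\end{equation}
where $k=K/r^2=\kappa+i\eta$ with
\begin{equation}
\kappa=\omega_R\Big(1-\frac{r_0^2}{r^2}\Big)\ ,\qquad\eta=\gamma\Big(1+\frac{a^2}{r^2}\Big)\ .
\end{equation}
For $\epsilon=\pm1$ define
\begin{equation}
P=h\Psi'-i\epsilon k\Psi\ ,\qquad N=\|\Psi\|^2\ ,\qquad S+iI=\langle\Psi,P\rangle\ ,\qquad L=\langle\Psi,\Lambda\Psi\rangle\ ,
\end{equation}
with $S$ and $I$ real and the inner product antilinear in its first argument. By (\ref{B2}) and (\ref{U}),
\begin{equation}\label{L}
L\geq\lambda N/r^2\ .
\end{equation}
By (\ref{norm}), the functions $\|P\|^2/h$, $N/h$, and $L$ are integrable on $(1,\infty)$.

Equation (\ref{Psi}) is equivalent to $P'=(\Lambda-i\gamma D-i\epsilon k')\Psi-i\epsilon kP/h$. It implies
\begin{align}
N'&=2(S-\epsilon\eta N)/h\ ,\\
S'&=\|P\|^2/h+L+2\epsilon\kappa I/h+\epsilon\eta'N\ ,\\
(\|P\|^2-hL)'&=-\langle\Psi,(h\Lambda)'\Psi\rangle-2\epsilon\kappa'I+2\epsilon X\ ,
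\end{align}
where
\begin{equation}\label{X}
X=\eta\big(\|P\|^2/h+L\big)+\eta'S+\epsilon\gamma\,{\rm Im}\langle P,D\Psi\rangle\ .
\end{equation}
By (\ref{lam1}) and (\ref{L}), the last two terms of (\ref{X}) are together bounded in modulus by
\begin{equation}
\frac{2\gamma a(m+a)}{r^2}\|P\|\sqrt N\leq\frac{2\eta}{r}\|P\|\sqrt L\leq\eta\Big(\frac{\|P\|^2}{h}+\frac{hL}{r^2}\Big)\ .
\end{equation}
Since $h/r^2\leq1/4$, we conclude that
\begin{equation}\label{Xpos}
X\geq\tfrac34\eta L\geq\eta N/r^2\ .
\end{equation}

For real functions $b_1,b_2,b_3$ of $r$, the current
\begin{equation}
G_\epsilon=b_1S+\frac{\epsilon b_2}{h}\big(\|P\|^2-hL\big)+b_3N
\end{equation}
satisfies
\begin{align}\label{G}
G_\epsilon'={}&\Big[b_1+\epsilon h\Big(\frac{b_2}{h}\Big)'\Big]\frac{\|P\|^2}{h}+\big\langle\Psi,[b_1\Lambda-\epsilon(b_2\Lambda)']\Psi\big\rangle+\frac2h(\epsilon b_1\kappa-b_2\kappa')I\nonumber\\
&+\Big(b_1'+\frac{2b_3}{h}\Big)S+\Big(b_3'+\epsilon b_1\eta'-\frac{2\epsilon b_3\eta}{h}\Big)N+\frac{2b_2}{h}X\ .
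\end{align}
We apply this identity on the two sides of $r_0$.

\subsection{The inner region}

For $1<r\leq r_0$ let $v=r^2/r_0^2$ and choose
\begin{equation}
\epsilon=-1\ ,\qquad b_1=r\ ,\qquad b_2=\tfrac12r^2(1-v)\ ,\qquad b_3=-\tfrac12h(1-v)\ .
\end{equation}
The coefficient of $I$ vanishes, and (\ref{G}) becomes
\begin{align}
G_-'={}&\Big(2rv+\frac{b_2h'}{h}\Big)\frac{\|P\|^2}{h}+vS+\Big(\frac{hv}{r}-r\eta'\Big)N\nonumber\\
&+(1-v)\Big[\frac{\langle\Psi,(r^4\Lambda)'\Psi\rangle}{2r^2}-\frac{h'}{2}N\Big]+(1-v)\Big[\frac{r^2X}{h}-\eta N\Big]\ .
\end{align}
The first square bracket is non-negative, because $(r^4\Lambda)'=2rU+(r^2V)'+2M\geq2M$ by (\ref{mono}) and (\ref{U}), while $h'\leq2M/r^2$. The second is non-negative by (\ref{Xpos}). Using $\eta'<0$ and $|S|\leq r\|P\|^2/h+hN/(4r)$, we find
\begin{equation}\label{Gin}
G_-'\geq\frac{b_2h'}{h^2}\|P\|^2+\frac{3hv}{4r}N\ .
\end{equation}

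It remains to control $G_-$ at the horizon. Since $L\geq0$, Eq.~(\ref{Gin}) gives $(hG_-)'\geq h'(rS+b_3N)$. The function $G_-$ is integrable near $r=1$ and $1/h$ is not, so $hG_-\to0$ along a sequence $r\to1$. As $h$ is increasing, it follows that
\begin{equation}
G_-(r)\geq-{\rm const}\int_1^r\frac{\|P\|^2+N}{h}\,dr\ ,
\end{equation}
and the right-hand side tends to zero as $r\to1$. We can now integrate (\ref{Gin}) up to $r_0$, where $G_-=r_0S$:
\begin{equation}\label{in}
\big[h\,{\rm Re}\langle\Psi,\Psi'\rangle-\eta N\big]_{r_0}\geq\frac{1}{r_0}\int_1^{r_0}\frac{3hv}{4r}N\,dr\ .
\end{equation}

\subsection{The outer region}

For $r\geq r_0$ let $z=r_0/r$ and choose
\begin{equation}
\epsilon=+1\ ,\qquad b_1=z\ ,\qquad b_2=\tfrac12(r-r_0)\ ,\qquad b_3=0\ .
\end{equation}
With $Z=r^2\Lambda$ and $c=3-(r-r_0)\Delta'/\Delta$, Eq.~(\ref{G}) and $X\geq0$ give
\begin{equation}\label{Gout}
2G_+'\geq\frac ch\|P\|^2+\frac{\langle\Psi,[Z-(r-r_0)Z']\Psi\rangle}{r^2}+\frac{4\omega_Rz(1-z)}{h}I-\frac{2z}{r}S-\frac{4\gamma a^2z}{r^3}N\ .
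\end{equation}
The term $rh'$ of $Z$ contributes $2[Mr(2-z)-r_-(3-2z)]/r^2$ to $Z-(r-r_0)Z'$. This is non-negative, because $M\geq r_-$, $r\geq1/z$, and $(2-z)/z\geq3-2z$. Equations (\ref{B3}) and (\ref{U}) therefore give $Z-(r-r_0)Z'\geq\lambda$.

From $\Delta'/\Delta\leq2/(r-1)$ we have $c\geq1+2(r_0-1)/r$, so that $c\geq1$ and $c\geq2(z+h)-1$. Consequently $z^2h\leq(z+h)/2\leq c/2$. We also have $h\geq(1-z)^2$. Using $S^2+I^2\leq\|P\|^2N$ and completing the square in $\|P\|$, we obtain
\begin{equation}
2r^2G_+'\geq\Big[\lambda-\frac{4\omega_R^2r_0^2(1-z)^2}{hc}-\frac{z^2h}{c}-4\gamma a^2\Big]N\geq\Big[\lambda-4\omega_R^2r_0^2-\frac12-4\gamma a^2\Big]N\ .
\end{equation}
Put $\zeta=m\sqrt{1-5\nu}$. Then $4\gamma a^2\leq2a\gamma\leq2\zeta/5$ by (\ref{nu}). By (\ref{lam2}), the last bracket is at least $\frac{23}{50}+\frac{19}{25}\zeta^2-\frac25\zeta>\frac25$. Hence $G_+'\geq N/(5r^2)$.

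The function $G_+$ is thus non-decreasing, and $G_+/r$ is integrable, so $G_+\to0$ as $r\to\infty$. Integrating down to $r_0$, where $G_+=S$, we find
\begin{equation}\label{out}
\big[h\,{\rm Re}\langle\Psi,\Psi'\rangle+\eta N\big]_{r_0}\leq-\int_{r_0}^\infty\frac{N}{5r^2}\,dr\ .
\end{equation}

Since $\eta>0$, the left-hand side of (\ref{in}) cannot exceed that of (\ref{out}). Both integrals must therefore vanish, and $\Psi\equiv0$. This proves the statement at the beginning of the section. Combining it with (\ref{axi}), we conclude that
\begin{equation}\label{main}
\text{for $\hat a\leq1/2$, a growing mode of any $m$ exists}\qquad\Longleftrightarrow\qquad\alpha>\alpha_{\rm c}(a,Q)\ .
\end{equation}

\section{The critical coupling near the onset line}\label{sec:near}

We now determine $\alpha_{\rm c}$ for $\hat a$ slightly above $\hat a_{\rm c}$ \cite{NoteGB}. Define
\begin{equation}\label{n}
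\sigma=\frac{\hat a^2}{\hat a_{\rm c}^2}>1\ ,\qquad n=\frac{2+\sqrt{2\tau}}{\sigma-1}\ .
\end{equation}
In this section $z$ denotes $1/r$, and the energy takes the form
\begin{equation}\label{Ez}
E=\int_0^1\!dz\int_{-1}^1\!dx\,\Big[(1-z)(1-r_-z)\psi_z^2+\frac{s}{z^2}\psi_x^2+\alpha Q^2w(a^2x^2z^2)\psi^2\Big]\ ,\qquad\psi|_{z=0}=0\ .
\end{equation}

We begin with a lower bound, valid for every $n>1$. Put $j=n-1$, and apply (\ref{Hardy}) to the first two terms of (\ref{Ez}) with, respectively,
\begin{equation}
b=j(1-z)\sqrt{(1+z)(1-r_-z)}\qquad\text{and}\qquad b=jx(1-x^2)\ .
\end{equation}
In the radial case $b^2/p=j^2(1-z^2)$ and $-b'\geq j\sqrt\tau\,(1+3z)/(2\sqrt{1+z})\geq j\sqrt{2\tau}\,z^2$. In the angular case $b^2/p\leq j^2z^2s$ and $-b'=j(3x^2-1)$. The two terms are thus bounded below by the integral of $\psi^2$ times
\begin{equation}
j\big[(3+\sqrt{2\tau})x^2z^2-1\big]-j^2(1-x^2z^2)=-n(n-1)(1-\sigma x^2z^2)\ .
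\end{equation}
By (\ref{tan}), the third term of (\ref{Ez}) compensates for this when $\alpha Q^2\beta=n(n-1)$. Hence, with $r_+$ restored,
\begin{equation}\label{lower}
\frac{\alpha_{\rm c}Q^2}{r_+^2}\geq4(\sqrt2-1)\,n(n-1)\ .
\end{equation}

For a matching upper bound at large $n$, let $q=\sqrt{1-r_-z}$ and take
\begin{equation}
\psi=\vartheta(z)\,e^{-ns/2-\Theta}\ ,\qquad\Theta=\sqrt2\,n\int_z^1\frac{dz}{q}=\frac{2\sqrt2\,n}{r_-}(q-\sqrt\tau)\ ,
\end{equation}
where $\vartheta$ is a fixed cutoff that vanishes for $z<1/2$ and equals $1$ for $z>3/4$. All the error estimates below are uniform in $\tau$. We have $\sqrt2\,n(1-z)\leq\Theta\leq2\sqrt2\,n\sqrt{1-z}$. So $\int\psi^2\geq{\rm const}\cdot n^{-3}$, whereas the terms containing $\vartheta'$ are exponentially small in $n$.

Let an overbar denote the average with weight $\psi^2$. Up to the cutoff, $s$ has density proportional to $e^{-ns}/\sqrt{1-s}$, and $\Theta$ has density proportional to $qe^{-2\Theta}$, where $q$ is an affine function of $\Theta$ with non-negative coefficients. The moments of $ns$, $\Theta$, and $n(1-z)$ are therefore bounded, and $\bar s=1/n+O(n^{-2})$.

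Set $\alpha Q^2\beta=n^2$. After integration by parts, the three terms of (\ref{Ez}), divided by $\int\psi^2$, are the averages of
\begin{align}
\sqrt2\,n\Big(q+\frac{q^2-\tau}{2q}\Big)-2n^2(1-z)&=\sqrt{2\tau}\,n-2n^2(1-z)+O(\Theta)\ ,\\
\frac{n(2-3s)-n^2s(1-s)}{z^2}&=2n-n^2s+O({\cal R})\ ,\\
\frac{n^2}{\beta}\,w(a^2x^2z^2)&=n^2\big[-(\sigma-1)+s+2(1-z)\big]+O({\cal R})\ ,
\end{align}
where ${\cal R}=1+n^2s^2+n^2(1-z)^2$. The explicit terms on the right add up to zero by (\ref{n}), so $E/\int\psi^2=O(1)$. The angular gradient term alone contributes $n+O(1)$, so the potential term contributes at most $-n+O(1)$. Multiplying $\alpha$ by $1+C/n$, with a sufficiently large constant $C$, therefore makes $E$ negative.

Together with (\ref{lower}), this proves that $\alpha_{\rm c}Q^2/r_+^2=4\hat a_{\rm c}n^2[1+O(1/n)]$. Equivalently,
\begin{equation}\label{law}
\alpha_{\rm c}=\frac{r_+^2}{Q^2}\,\frac{(\sqrt2-1)^3\big[2+\sqrt{2(1-r_-/r_+)}\,\big]^2}{(\hat a-\hat a_{\rm c})^2}\,\big[1+O(\hat a-\hat a_{\rm c})\big]\ ,
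\end{equation}
uniformly in the charge \cite{Notetable}. By (\ref{main}), this is the threshold for all azimuthal numbers.

At fixed $\hat a$, the leading term of (\ref{law}) is smallest in the extremal limit, where $Q^2/r_+^2\to1-\hat a^2=2\hat a_{\rm c}+O(\hat a-\hat a_{\rm c})$. The infimum of the spins of unstable black holes at a given large coupling is thus
\begin{equation}\label{amin}
\hat a_{\rm min}(\alpha)=(\sqrt2-1)\Big[1+\sqrt{2/\alpha}+O(1/\alpha)\Big]\ .
\end{equation}

\section{The minimal coupling}\label{sec:min}

We finally consider all spins and determine the infimum of $\alpha_{\rm c}$. For $0<\chi<1$ define
\begin{equation}\label{H}
H_\chi[Y]=\int_0^1\Big\{(1-x^2)Y'^2+\Big[\frac14+\alpha(1-\chi^2)w(\chi^2x^2)\Big]Y^2\Big\}dx\ ,
\end{equation}
and let $\alpha_*$ be the largest $\alpha$ for which $H_\chi[Y]\geq0$ for all $\chi$ and $Y$. The condition $H_\chi\geq0$ is the Breitenlohner-Freedman bound \cite{BF} in the throat of the extremal black hole with $a/M=\chi$. We claim that
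\begin{equation}\label{inf}
\inf_{a,Q}\alpha_{\rm c}(a,Q)=\alpha_*\ .
\end{equation}

First let $\alpha\leq\alpha_*$. Since $\Delta\geq(r-1)^2$, Eq.~(\ref{Hardy}) with $b=-(r-1)/2$ gives $\int\Delta\psi_r^2\,dr\geq\frac14\int\psi^2dr$. At each radius put $\chi=a/r$. Then $Q^2/r^2\leq(1-a^2)/r^2\leq1-\chi^2$. On each hemisphere, the remaining angular integral is therefore (\ref{H}) at a coupling no larger than $\alpha$, and it is non-negative. Thus $E\geq0$.

Conversely, let $\alpha>\alpha_*$, and choose $\chi$ and $Y$ with $H_\chi[Y]<-\delta\int Y^2$ for some $\delta>0$. The Hardy constant $1/4$ is sharp, so there is a function $W(u)$, compactly supported in $u>0$, with $\int u^2W'^2<(\frac14+\delta)\int W^2$. Take $a=\chi$, $\tau=\ell^2$, and $\psi=W\big((r-1)/\ell\big)Y(|x|)$. As $\ell\to0$, the ratio $E/\ell$ tends to a negative limit. This proves (\ref{inf}).

To bound $\alpha_*$ from above, take $\chi^2=3/5$ and
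\begin{equation}
Y=\big(1+\tfrac35x^2\big)^{3/2}\big(1+\tfrac32x^2-\tfrac45x^4\big)\ ,\qquad Y'=x\big(1+\tfrac35x^2\big)^{1/2}\big(\tfrac{24}{5}+\tfrac{13}{10}x^2-\tfrac{84}{25}x^4\big)\ .
\end{equation}
All three integrands in (\ref{H}) are then polynomials, and
\begin{equation}
\int_0^1(1-x^2)Y'^2dx=3.4495\ldots\ ,\qquad\int_0^1Y^2dx=3.9894\ldots\ ,\qquad\int_0^1wY^2dx=-0.8940\ldots\ .
\end{equation}
At $\alpha=12.44$ this gives $H_\chi[Y]<3.450+0.9975-4.448<0$.

To bound $\alpha_*$ from below, set $\alpha=8$ and
\begin{equation}
C=\frac{1-\chi^2x^2}{1+\chi^2x^2}\ ,\qquad C_0=\frac{1-\chi^2}{1+\chi^2}\ ,\qquad b=\frac{16C_0\chi^2x(1-x^2)}{(1+\chi^2x^2)^2}\ .
\end{equation}
Since $w(\chi^2x^2)$ is the derivative of $x(1-\chi^2x^2)/(1+\chi^2x^2)^2$, Eq.~(\ref{Hardy}) yields
\begin{equation}\label{loc}
H_\chi[Y]\geq\int_0^1\Big\{\frac14-\frac{8C_0^2(1+C)}{1+C_0}\big[3C-4C^3-4C_0(1-C^2)\big]\Big\}Y^2dx\ .
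\end{equation}
On $[0,1]$ we have $(1+C)(1-C^2)\leq\frac{32}{27}$. We also have $3C-4C^3\leq\frac32(1-C^2)$, because
\begin{equation}
8C^3-3C^2-6C+3=(C-0.64)^2(8C+7.24)+0.034496-0.0096\,C>0\ .
\end{equation}
The integrand of (\ref{loc}) is therefore non-negative provided that
\begin{equation}
\tfrac{4096}{27}C_0^2\big(\tfrac38-C_0\big)\leq1+C_0\ .
\end{equation}
The left-hand side is at most $32/27$, which is sufficient for $C_0\geq3/16$. It is also at most $16C_0/3$, which is sufficient for $C_0\leq3/16$. We conclude that
\begin{equation}\label{star}
8\leq\alpha_*<12.44\ .
\end{equation}

\section{Summary and Discussion}

We have studied the onset of scalarization of non-extremal Kerr-Newman black holes for a positive scalar-Maxwell coupling. The results are as follows.

(1) For $\hat a\leq1/2$, a growing scalar mode exists if and only if $\alpha>\alpha_{\rm c}(a,Q)$ [Eq.~(\ref{main})]. No superradiant instability precedes the appearance of the static axisymmetric cloud. For weak charge this range of spins extends to $a/M\simeq4/5$.

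(2) A black hole is unstable for some $\alpha>0$ if and only if $\hat a>\sqrt2-1$. The line found in \cite{Hod} from the sign of the effective mass is therefore the exact boundary of scalar mode instability, with all azimuthal numbers and all positive couplings included.

(3) At finite coupling the line is replaced by an onset surface. This surface obeys the explicit bound (\ref{lower}), and near the line it is given by the inverse-square law (\ref{law}). The smallest unstable spin approaches $\sqrt2-1$ at the rate given in (\ref{amin}).

(4) The infimum of the couplings that produce an axisymmetric instability is the number $\alpha_*$ defined by the one-dimensional problem (\ref{H}), and $8\leq\alpha_*<12.44$. Clouds and instabilities thus occur below the value $13.398$ reported in \cite{Guo}. The trial functions of Sec.~\ref{sec:min} extend over a long range of $\ln(r-r_+)$ in a nearly extremal throat, which may explain why a computation at fixed resolution overestimates the infimum.

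These results have two limitations. For $\hat a>1/2$ we have shown that $\alpha_{\rm c}$ is the threshold of the axisymmetric modes only, since the bound (\ref{lam2}) uses $\hat a\leq1/2$ in an essential way. Whether (\ref{main}) holds at all spins remains open. In addition, our statements concern linear scalar modes, and they do not exclude hairy solutions of finite amplitude that coexist with stable Kerr-Newman black holes, such as those found in \cite{Cheng}.

\begin{thebibliography}{99}
\bibitem{Notesign} References \cite{Lai,Guo,Cheng} write $f=1+\alpha\phi^2+\ldots$. We quote their results in the sign convention of \cite{Hod}.
\bibitem{Notetrial} Functions of compact support in $r>1$ are dense in the norm (\ref{norm}), as one sees by cutting off in the tortoise coordinate. They also approximate, in energy, every Lipschitz function with $\psi,\psi_x=O(1/r)$ and $\psi_r=O(1/r^2)$. Indeed, a logarithmic cutoff on $\delta^2<r-1<\delta$ changes $E$ by $O(1/|\ln\delta|)$, and a cutoff at $r\sim1/\delta$ changes it by $O(\delta)$. The same $\alpha_{\rm c}$ is obtained from any of these classes.
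\bibitem{Notecloud} Take $\alpha_i\downarrow\alpha_{\rm c}$ and trial functions of negative energy whose gradient terms in (\ref{E}) add up to $1$. The region $V<0$ is bounded, and $\sqrt{r-1}$ acts as a polar radius at the horizon, so by Rellich's theorem a subsequence converges in $L^2$ on this region. Its weak limit is non-zero and has $E\leq0$ at $\alpha_{\rm c}$. It therefore minimizes $E$ and solves the static equation.
\bibitem{Notetable} The cloud has angular width of order $n^{-1/2}$, so it is hard to resolve numerically near the onset line. For example, at $a/M=0.6$ and $Q/M=0.69493$ one has $n\simeq40$, and (\ref{lower}) gives $\alpha_{\rm c}>1.05\times10^4$. Table I of \cite{Guo}, computed with five angular basis functions, lists the slightly smaller value $10^4$.
\end{thebibliography}

\end{document}
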